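\documentclass[a4paper,12pt,twoside,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tha}{Theorem A}

\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ov}{\overline}
\newcommand{\HK}{H^1_{\mathcal K}}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title[Extreme points and spectral gaps]
{A short proof of Dyakonov's theorem\\
on extreme points and spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dyakonov determined the extreme points of the unit ball in the space of $H^1$ functions whose Fourier coefficients vanish on a given finite set. We give a short proof of his theorem that uses neither Frostman's theorem nor model subspaces. The required perturbation of a function is obtained from the tail of the Taylor series of $qI$, where $I$ is the function's inner factor and $q$ is a polynomial.
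\end{abstract}

\maketitle

\section{Introduction and main result}

Write $\D$ for the open unit disk and $\T$ for its boundary. Integrals over $\T$, and the norms of the spaces $L^p=L^p(\T)$, refer to arc length measure $\sigma$ scaled to have total mass $1$. For $f\in L^1$ and $k\in\Z$, put $\widehat f(k):=\int_\T\ov z^kf\,d\sigma$. The {\it Hardy space} $H^1$ consists of those $f\in L^1$ for which $\widehat f(k)=0$ whenever $k<0$, and $H^\infty:=H^1\cap L^\infty$. As usual, such functions are identified with their holomorphic extensions to $\D$.

Every nonzero $f\in H^1$ factors as $f=IF$, where $I$ is {\it inner} (that is, $I\in H^\infty$ and $|I|=1$ a.e. on $\T$) and $F$ is {\it outer} (that is, $F\in H^1\setminus\{0\}$ and $\log|F(0)|=\int_\T\log|F|\,d\sigma$); see \cite[Chapter II]{G}.

The closed unit ball of a normed space $X$ will be denoted by $\ball(X)$. A point $f$ of this ball is {\it extreme} if the only $g\in X$ with $\|f+g\|\le1$ and $\|f-g\|\le1$ is $g=0$. For $X=H^1$, these points were found by de Leeuw and Rudin \cite{dLR}.

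\begin{tha}
The extreme points of $\ball(H^1)$ are the outer functions of norm $1$.
\end{tha}

Now let $\mathcal K=\{k_1,\dots,k_M\}$ be a set of $M\ge0$ positive integers, and let
$$\HK:=\{f\in H^1:\ \widehat f(k)=0\text{ for all }k\in\mathcal K\},$$
with the $L^1$ norm. Dyakonov \cite{DCRM, DAdv2022} extended Theorem A to this space. His criterion involves a matrix attached to an outer function $F$ and a {\it finite Blaschke product}
\begin{equation}\label{eqn:blaschke}
I(z)=c\prod_{j=1}^m\frac{z-a_j}{1-\ov a_jz},\qquad |c|=1,\quad a_1,\dots,a_m\in\D,
\end{equation}
of {\it degree} $m\ge0$. To define the matrix, set
\begin{equation}\label{eqn:fzero}
F_0(z):=F(z)\prod_{j=1}^m(1-\ov a_jz)^{-2}
\end{equation}
and let the real numbers $A^\pm_{j,l}$ and $B^\pm_{j,l}$ be given by
\begin{equation}\label{eqn:entries}
A^\pm_{j,l}+iB^\pm_{j,l}:=\widehat F_0(k_j+l-m)\pm\widehat F_0(k_j-l-m).
\end{equation}
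Here $1\le j\le M$, while $0\le l\le m$ for the plus sign and $1\le l\le m$ for the minus sign. The blocks $\mathcal A^\pm:=\{A^\pm_{j,l}\}$ and $\mathcal B^\pm:=\{B^\pm_{j,l}\}$ then make up the real $2M\times(2m+1)$ matrix
$$\mathfrak M:=
\begin{pmatrix}
\mathcal A^+ & \mathcal B^-\\
\mathcal B^+ & -\mathcal A^-
\end{pmatrix}.$$
(Empty products equal $1$, and a matrix with no rows has rank $0$.)

\begin{thm}[Dyakonov]\label{thm:main}
Let $f=IF$ be a function of norm $1$ in $\HK$, with inner factor $I$ and outer factor $F$. For $f$ to be an extreme point of $\ball(\HK)$, it is necessary and sufficient that
\par{\rm (a)} $I$ have the form \eqref{eqn:blaschke} with $m\le M$, and
\par{\rm (b)} the corresponding matrix $\mathfrak M$ have rank $2m$.
\end{thm}

The aim of this note is to give a simpler proof of this result. The only earlier proof we know of is the one sketched in \cite{DCRM} and given in full in \cite{DAdv2022}. Its harder half is the necessity of (a). Assuming that (a) fails, one uses Frostman's theorem to pass from $I$ to a Blaschke product, checks that this product has at least $M+1$ zeros, and splits off a factor $B$ of degree $M+1$. The functions $\psi\in H^\infty$ with $\psi/B$ real are described by means of the model subspace $H^2\ominus zB^2H^2$. They are then carried back from $B$ to $I$, and a dimension count finishes the argument.

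We keep the dimension count and dispense with everything that precedes it. Given a polynomial $q$ of degree at most $M$, we remove the first $M$ Taylor terms of $qI$ and write what is left as $z^Mu$. The function $f\re u$ is always in $H^1$, and for some $q\ne0$ it is in $\HK$. If $f$ is extreme, this forces $u$ to be constant, so that $qI$ is a polynomial of degree at most $M$, and (a) follows. The construction does not refer to the zeros of $I$, so singular factors need no separate attention.

Several ingredients are borrowed. For $M=0$, our perturbation is $f\re(qI)$ with $q$ a constant, the one used by de Leeuw and Rudin. For $M=1$ and $q(z)=az+b$, we get
$$u=aI+b\,\frac{I-I(0)}z,$$
and in general $u$ is a linear combination of $I$ and its first $M$ backward shifts. That $I\ov u$ is analytic for such $u$ is familiar from the theory of the backward shift (see \cite{DSS}). That a linear relation among the shifts makes a function rational is the idea behind Kronecker's theorem on Hankel matrices (see \cite[Chapter 1]{P}). Each of these facts takes one line to check below, and our contribution is to use them in this problem. The division of the proof into two steps and the counting of equations come from \cite{DCRM, DAdv2022}. Our second step is a shortened form of the one found there: it rests on the same algebraic identities, but the symmetry of the spectrum of a real function takes the place of the model subspace.

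For related descriptions of extreme points, see \cite{DPAMS} on kernels of Toeplitz operators and \cite{DAdv2021} on lacunary polynomials. Open problems in the area are collected in \cite{DQ}.

Section 2 recalls two classical lemmas, and Section 3 contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries}

Both lemmas already underlie the standard proof of Theorem A; compare \cite[Chapter V, Section 9]{Gam} and \cite[Chapters II and IV]{G}. We include the usual arguments for completeness. They rely on the following textbook fact \cite[Chapter II]{G}: if $g\in H^1\setminus\{0\}$, then $\log|g|\in L^1$ (so $g\ne0$ a.e. on $\T$) and
\begin{equation}\label{eqn:poisson}
\log|g|\le P[\log|g|]\quad\text{in }\D,
\end{equation}
with equality throughout $\D$ when $g$ is outer. Here $P$ is the Poisson integral. The space of real-valued $L^\infty$ functions will be denoted by $L^\infty_\R$.

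\begin{lem}\label{lem:criterion}
A function $f\in\HK$ of norm $1$ is an extreme point of $\ball(\HK)$ if and only if the real vector space
$$W_f:=\{h\in L^\infty_\R:\ fh\in\HK\}$$
consists of the constants alone, that is, if and only if $\dim W_f=1$.
\end{lem}

\begin{proof}
Let $h\in W_f$ be nonconstant. After subtracting a constant and rescaling, we have $\int_\T|f|h\,d\sigma=0$ and $|h|\le1$. Then $\|f\pm fh\|_1=1$ and $fh\ne0$, so $f$ is not extreme.

Conversely, let $\|f\pm g\|_1\le1$ for some nonzero $g\in\HK$, and put $h:=g/f$. Then
$$\int_\T|f|\,\bigl(|1+h|+|1-h|-2\bigr)\,d\sigma\le0.$$
The expression in parentheses is nonnegative and vanishes only where $h\in[-1,1]$. Hence $h\in W_f$. If $h$ were constant, one of the norms $\|f\pm g\|_1$ would equal $1+|h|>1$.
\end{proof}

\begin{lem}\label{lem:outer}
If $F$ is outer, $\varphi\in L^\infty$ and $\varphi F\in H^1$, then $\varphi\in H^\infty$.
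\end{lem}

\begin{proof}
We may assume that $g:=\varphi F$ is nonzero. The inequality $|g|\le\|\varphi\|_\infty|F|$ holds a.e. on $\T$, and \eqref{eqn:poisson}, applied to $g$ and to $F$, extends it to $\D$. Thus $g/F$ is a bounded holomorphic function with boundary values $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We show first that every extreme point satisfies (a), and then that a function satisfying (a) is extreme exactly when (b) holds.

\smallskip{\it Step 1.} Let $f=IF$ be extreme. For each polynomial $q$ of degree at most $M$, split the Taylor series of $qI$ as
\begin{equation}\label{eqn:split}
qI=p+z^Mu,\qquad \deg p<M,\quad u\in H^\infty
\end{equation}
(with $p=0$ if $M=0$). The function $u$ depends linearly on $q$. Since $|I|=1$ a.e. on $\T$, conjugating \eqref{eqn:split} and multiplying by $z^MI$ gives
$$I\ov u=z^M\ov q-I\cdot z^M\ov p.$$
On $\T$, both $z^M\ov q$ and $z^M\ov p$ are polynomials in $z$. Hence $I\ov u\in H^\infty$, and
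$$f\re u=\tfrac12F\,(Iu+I\ov u)\in H^1.$$
The vanishing of this function's Fourier coefficients on $\mathcal K$ amounts to $2M$ homogeneous real-linear equations in $q$, while $q$ ranges over a space of real dimension $2M+2$. We can therefore choose $q\ne0$ so that $\re u\in W_f$. By Lemma \ref{lem:criterion}, $\re u$ is constant, and since $u\in H^\infty$, so is $u$.

Now \eqref{eqn:split} says that $qI$ is a nonzero polynomial of degree at most $M$. Thus $I$ is a rational inner function with at most $M$ zeros in $\D$, counting multiplicities, and this is condition (a). Indeed, $I$ has no poles in $\ov\D$ because it is bounded in $\D$. If $B$ is a finite Blaschke product with the same zeros in $\D$, then $I/B$ and $B/I$ are holomorphic on $\ov\D$ and unimodular on $\T$, so $I/B$ is a unimodular constant by the maximum principle.

\smallskip{\it Step 2.} Now let $f=IF\in\HK$ have norm $1$, with $I$ of the form \eqref{eqn:blaschke}. We compute $\dim W_f$. Since $(z-a)(1-\ov az)=z|z-a|^2$ on $\T$, we have there
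$$f=cz^mSF_0,\qquad\text{where}\quad S:=\prod_{j=1}^m|z-a_j|^2.$$
The function $S$ is continuous and strictly positive on $\T$, so $h\mapsto t:=Sh$ is a linear bijection of $L^\infty_\R$ onto itself, and $fh=cz^mtF_0$. Moreover, $F_0$ is outer, because the product in \eqref{eqn:fzero} is holomorphic and zero-free on $\ov\D$.

By Lemma \ref{lem:outer}, then, $fh\in H^1$ if and only if $z^mt\in H^\infty$, that is, $\widehat t(k)=0$ for $k<-m$. As $t$ is real, $\widehat t(-k)=\ov{\widehat t(k)}$, so this holds precisely when $t$ is a real trigonometric polynomial of degree at most $m$:
$$t=\sum_{l=0}^m\alpha_l\,(z^{-l}+z^l)-i\sum_{l=1}^m\beta_l\,(z^{-l}-z^l)$$
for a unique vector $(\alpha,\beta)=(\alpha_0,\dots,\alpha_m,\beta_1,\dots,\beta_m)\in\R^{2m+1}$. For such $t$, definition \eqref{eqn:entries} shows that the Fourier coefficient of $z^mtF_0$ at $k_j$ is
$$\sum_{l=0}^m\alpha_l\,(A^+_{j,l}+iB^+_{j,l})+\sum_{l=1}^m\beta_l\,(B^-_{j,l}-iA^-_{j,l}).$$
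The real and imaginary parts of these $M$ numbers are the entries of $\mathfrak M$ applied to $(\alpha,\beta)$. Consequently, $h\mapsto(\alpha,\beta)$ is an isomorphism of $W_f$ onto $\ker\mathfrak M$, and
$$\dim W_f=2m+1-\rank\mathfrak M.$$
By Lemma \ref{lem:criterion}, $f$ is extreme if and only if $\rank\mathfrak M=2m$. Together with Step 1, this proves the theorem. \qed

\end{document}
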